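\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\S{\widehat{\mathbb{C}}}
\def\Vc{\mathcal{V}}
\def\Nc{\mathcal{N}}
\def\nf{\mathfrak{n}}
\def\ol{\overline}
\def\d{\partial}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\Gal{\mathrm{Gal}}
\def\St{\mathrm{St}}
\def\Act{\mathrm{Act}}

\begin{document}

\title[Constant Fields in Preimage Towers]
{Constant Fields in Preimage Towers of Rational Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the constants in the field generated by all iterated preimages of a generic point under a rational map in characteristic zero.
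They form a finite extension of the ground field if and only if the geometric iterated Galois group is branch.
This proves a conjecture of Peng and extends it to maps that are not post-critically finite.
For a non-exceptional map, an infinite constant field always comes with a superattracting cycle
 and, after a finite extension, contains all $p$-power roots of unity for some prime $p$.
The proofs are based on the Riemann--Hurwitz formula for orbifolds.
\end{abstract}

\maketitle

\section{Introduction}
Iterated preimages of a point under a rational map generate a tower of fields.
If the point is generic, then two Galois groups are attached to this tower.
The \emph{geometric} group is a topological object: it is assembled from the monodromy groups of the iterates.
The \emph{arithmetic} group contains it as a normal subgroup.
The quotient is the Galois group of the field of constants that appear in the tower.
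Thus a basic problem is to tell, from the topology of the map, whether infinitely many independent constants appear.
We solve this problem in characteristic zero.

We will write $K$ for a finitely generated subfield of $\C$, for example, a number field.
Let $f\in K(z)$ have degree $d\ge 2$, and let $f^n$ be its $n$-th iterate.
Take a transcendental element $t$.
Let $E_n$ be the splitting field of $f^n(z)-t$ over $K(t)$, and let $E$ be the union of all $E_n$.

\begin{dfn}[Constant field]
Set $C_n=E_n\cap\ol K$.
The union $C_\infty$ of the fields $C_n$ is called the \emph{constant field} of $f$.
The group $G=\Gal(E/C_\infty(t))$ is called the \emph{geometric iterated Galois group} of $f$.
\end{dfn}

The group $G$ acts on the rooted tree of iterated preimages of $t$.
Its image $G_n$ on level $n$ is the monodromy group of $f^n$.
If $f$ is post-critically finite, then $G$ is the closure of the iterated monodromy group \cite{Nek05}.
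The integers
$$
I_n=\frac{|G_1|\,|G_n|^d}{|G_{n+1}|}
$$
measure how far the actions on the $d$ subtrees below the root are from being independent.
They are bounded if and only if $G$ is a \emph{branch group}, see \cite[Proposition 1.1]{Peng}.

Call $f$ \emph{exceptional} if it is a Latt\`es map, or is conjugate to $z^{\pm d}$ or, up to sign, to a Chebyshev polynomial.
The following is known about constant fields.
\begin{enumerate}
\item They are infinite over $K$ for exceptional maps \cite{HJ,Peng}.
\item They are described by Pink for quadratic polynomials and for quadratic maps with an infinite post-critical set \cite{Pink1,Pink2},
 and by Adams and Hyde for unicritical polynomials \cite{AH}.
\item In certain families, periodic critical points create infinitely many roots of unity \cite{HJ}.
\item If $G$ is branch, then $C_\infty/K$ is finite, by a theorem of Fari\~na-Asategui \cite[Theorem 2]{FA}.
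\item Let $f$ be post-critically finite and defined over a number field.
 If the abelianizations of the groups $G_n$ are unbounded, then $C_\infty/K$ is infinite \cite{Peng}.
\end{enumerate}
The last two criteria leave a gap, even for non-exceptional quadratic maps.
For post-critically finite maps over number fields, Peng \cite[Conjecture 3]{Peng} conjectured that $C_\infty/K$ is finite \emph{only} when $I_n$ is bounded.
He also conjectured \cite[Conjecture 2]{Peng} that, for maps in the gap, the constant field contains an infinite abelian extension after a finite base change.
Our first theorem proves both statements, with no assumption on the critical orbits.

\begin{thmA}
The following properties of $f$ are equivalent:
\begin{enumerate}
\item The extension $C_\infty/K$ is finite.
\item The sequence $I_n$ is bounded.
\item No open subgroup of $G$ maps onto $\Z_p$, for any prime $p$.
\end{enumerate}
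If they fail, then $C_\infty$ contains an infinite abelian extension of $C_n$ for some $n$.
\end{thmA}

The second theorem says where infinite constant fields come from.
A \emph{critical cycle} is a periodic cycle of $f$ containing a critical point.
Its \emph{local degree} is the product of the local degrees of $f$ at its points.
A cycle is \emph{totally invariant} if it equals its full preimage.

\begin{thmB}
Suppose that $f$ is not exceptional and that $C_\infty/K$ is infinite.
Then there is a prime $p$ with the following properties:
\begin{enumerate}
\item For some finite extension $F/K$, the field $FC_\infty$ contains all roots of unity of $p$-power order.
\item The map $f$ has a critical cycle that is not totally invariant and whose local degree is divisible by $p$.
\end{enumerate}
\end{thmB}

Together, the two theorems give a criterion that can be read off the critical orbits.

\begin{cor}
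\label{c:finite}
Let $f$ be non-exceptional.
Suppose that $f$ has no periodic critical points, or that $f$ is a polynomial with no periodic critical points in $\C$.
Then $C_\infty/K$ is finite, and $G$ is branch.
\end{cor}

\subsection{Pullbacks of spanning trees}
Our vertex counts can be phrased using the description of monodromy given by Shepelevtseva and Timorin \cite{ST}, cf. \cite{H17}.
They connect the post-critical points by a spanning tree $T$ and record each vertex as a word in the loops dual to the edges.
The dynamics is then expressed by one operation: take the preimage of $T$, and erase the vertices that are no longer needed.
The words of the erased vertices become trivial.

In \cite{ST}, this operation is iterated in search of invariant trees.
A similar erasure occurs for our auxiliary coverings of the sphere, and we keep count of the vertices.
The point is that the preimage of $T$ under $f^n$ has a huge number of vertices, whereas few of them survive.
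A quotient of $G$ that is compatible with the erasure must therefore be small.
This leads to a dichotomy for subgroups of $G$ (Theorem \ref{t:dich}).
It follows that all relations between the subtrees below the root take place in a finitely generated virtually nilpotent group (Theorem \ref{t:rigid}).
If this group is infinite, then the Galois action on it detects infinitely many constants.

\subsubsection*{How the results compare with earlier work}
The implication $(2)\Rightarrow(1)$ of Theorem A is that of \cite{FA}; we include a short proof.
For post-critically finite quadratic maps without periodic critical points, Corollary \ref{c:finite} is proved in \cite{Peng}.
For classes of polynomials, the structure of $G$ is studied in \cite{Pink1,AH,BKN,FT}.
The results above apply to all rational maps of all degrees.

Several ingredients are borrowed.
The vertex counts are forms of the Riemann--Hurwitz formula for orbifolds, whose use for semiconjugacies is developed by Pakovich \cite{Pak}.
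The commutator argument in Corollary \ref{c:nilp} is standard for subdirect products, cf. \cite{BHMS}.
Frobenius eigenvalues are used to bound abelian coverings as in Katz and Lang \cite{KL}.
The splitting by weights in Section \ref{s:B} imitates the strictness of morphisms in the Hodge theory of fundamental groups \cite{Mor}.
The only analytic input is a theorem of Levin \cite{Lev} on symmetries of Julia sets.

\subsection*{Terminological conventions}
Two kinds of trees appear in this paper.
A \emph{spanning tree} is a finite tree drawn in the Riemann sphere $\S$.
The \emph{preimage tree} is the infinite rooted tree on which $G$ acts.
Subgroups of profinite groups are always closed, homomorphisms are continuous, and ``finitely generated'' is meant topologically.
Curves over $\ol K$ are smooth and projective, and we view them as Riemann surfaces.
We write $P$ for the union of the forward orbits of the critical values of $f$.
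We do not take the closure, so that $P$ is finite or countable.

\section{Examples of constant fields}
\label{s:ex}
In this section, three maps over $\Q$ illustrate the statements.
The values quoted are taken from \cite[Section 2]{Peng}; they are not used in the proofs.

\subsection{The basilica polynomial}
For $f(z)=z^2-1$, we have $I_n=2^{\lfloor n/2\rfloor}$.
The constant field is generated by the roots of unity of $2$-power order.
The cycle promised by Theorem B is $\{0,-1\}$.

\subsection{A map in the gap}
Let $f(z)=(-3z^2+4z-1)/(4z-1)$.
The numbers $I_n$ are unbounded, but the abelianization of $G$ has order $8$.
Thus it is essential to allow all open subgroups in property $(3)$ of Theorem A.
The critical cycle is $\{0,1\}$.

\subsection{The Hanoi map}
For $f(z)=z^2-16/(27z)$, the point $\infty$ is a critical fixed point that is not totally invariant.
Nevertheless, $C_\infty=\Q(\sqrt 3)$.
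Thus property $(2)$ of Theorem B is necessary for an infinite constant field but is not sufficient.

\section{No dynamics: counting vertices}

\subsection{Vertex words}
Let $S\subset\S$ be a finite set, and let $T$ be a tree in $\S$ with vertex set $S$.
The loops that cross $T$ exactly once generate $\pi_1(\S-S)$.
The \emph{vertex word} of $q\in S$ is the product of these generators over the edges at $q$, taken in their cyclic order \cite[Section 4]{ST}.
It represents a loop around $q$.

Consider a connected branched covering $\pi:Y\to\S$ of degree $k$ with branch values in $S$.
The graph $\pi^{-1}(T)$ has $k(|S|-1)$ edges and $k$ faces.
The fundamental group permutes the faces.
The vertices over $q$ correspond to the cycles of the vertex word of $q$, and the lengths of the cycles are the local degrees.
If $c_q$ is the number of these cycles, then Euler's formula reads
\begin{equation}
\label{e:euler}
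\sum_{q\in S}c_q=k(|S|-2)+\chi(Y).
\end{equation}

\subsection{Order functions}
An \emph{order function} on a curve $W$ is a function $m:W\to\{1,2,\dots,\infty\}$.
Its \emph{support} is the set where $m>1$.
If the support is finite, then $(W,m)$ is an orbifold with Euler characteristic
$$
\chi(W,m)=\chi(W)-\sum_{w\in W}\left(1-\frac 1{m(w)}\right).
$$
We recall three classical facts.
If $\chi(W,m)>0$, then the orbifold fundamental group is finite.
If $\chi(W,m)=0$, then this group is virtually abelian.
If $\chi(W,m)<0$, then $\chi(W,m)\le -1/42$.

\begin{lem}
\label{l:RH}
Let $U:Y\to W$ be a branched covering of degree $D$.
Let $\mu$ and $m$ be finitely supported order functions on $Y$ and $W$ such that $1/\mu(y)\le \deg_yU/m(U(y))$ for all $y$.
Then $\chi(Y,\mu)\le D\chi(W,m)$.
Equality holds only if $1/\mu(y)=\deg_yU/m(U(y))$ for all $y$.
\end{lem}

\begin{proof}
Take a cell decomposition of $W$ whose vertices include the branch values, the support of $m$ and the image of the support of $\mu$.
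Its pullback has $D$ times as many edges and faces.
The orbifold Euler characteristic is obtained by counting a vertex $w$ as $1/m(w)$ and a vertex $y$ as $1/\mu(y)$.
The vertices over $w$ contribute at most $D/m(w)$.
\end{proof}

The next lemma deals with the case in which almost all vertices upstairs are erased.

\begin{lem}
\label{l:erase}
Let $U:Y\to W$ be a branched covering of degree $D$, and let $m$ be any order function on $W$.
Suppose that, in every fiber of $U$, all but at most $B$ points $y$ satisfy $\deg_yU\ge m(U(y))$.
If $D>42(5B-\chi(Y))$, then $m$ has finite support and $\chi(W,m)\ge 0$.
\end{lem}

\begin{proof}
Assume the contrary.
Then there is a set $S\subset W$ of at most five points such that $\chi(W)-\sum_{w\in S}(1-1/m(w))$ is negative, hence at most $-1/42$.
The fiber over $w$ has at most $B+D/m(w)$ points.
Therefore,
$$
\chi(Y)\le D\chi(W)-\sum_{w\in S}\left(D-|U^{-1}(w)|\right)\le -\frac D{42}+5B.
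$$
This contradicts the assumption on $D$.
\end{proof}

\section{Dynamics: sections of subgroups}

\subsection{The preimage tree}
Let $X_n$ be the set of roots of $f^n(z)=t$.
These sets are the levels of the preimage tree $X$.
We write $\d X$ for the space of infinite rays starting at the root.
The group $G$ is transitive on $\d X$.
Its order involves only primes not exceeding $d$.
The pointwise stabilizer of $X_n$ in $G$ is denoted by $\St(n)$.

For a vertex $v$, let $X^v$ be the subtree below $v$, and let $G_v$ be the stabilizer of $v$.
Restriction to $X^v$ is a surjective homomorphism $s_v:G_v\to G^v$, where $G^v$ is the geometric iterated Galois group built from $v$ in place of $t$.
Thus $(G^v,X^v)$ is a copy of $(G,X)$.
We write $N_v$ for the kernel of $s_v$.
For a subgroup $M\subset G$, set $M_v=M\cap G_v$ and $M^v=s_v(M_v)$.
The group $M^v$ is the \emph{section} of $M$ at $v$.
If $w$ is below $v$, then $(M^v)^w=M^w$.
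By \emph{moving the root} to $v$, we mean replacing $G$ and its subgroups with their sections at $v$.

An open subgroup $H\subset G$ corresponds to a curve $Y(H)$ covering the sphere.
We write $r_q$ for a generator of an inertia group of $G$ over $q\in\S$.
On each level, it may be taken to act as the vertex word of $q$.
Let $y\in Y(H)$ be a point of local degree $e$ over $q$.
The inertia groups of $H$ at $y$ are generated by conjugates of $r_q^e$.

For $v\in X_n$, the curve $Y(G_v)$ is the sphere with coordinate $v$, and its projection is $f^n$.
The map $s_v$ takes the inertia groups of $G_v$ at a point $u$ onto those of $G^v$ at $u$.
This is the erasure of vertices mentioned in the introduction:
\begin{equation}
\label{e:erase}
\text{the inertia groups of $G_v$ at points $u\notin P$ lie in $N_v$.}
\end{equation}

The order of $r_q$ is the least common multiple of the numbers $\deg_uf^n$ with $f^n(u)=q$.
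An orbit segment can pass twice through a critical point only if this point is periodic.
Hence $r_q$ has finite order unless $q$ is in a critical cycle.
In the latter case, the order is infinite, and its $p$-part is infinite only if $p$ divides the local degree of the cycle.

The set $P$ is a finite union of forward orbits, and $f^n$ is injective on each infinite orbit.
Therefore, there is a number $\beta$ such that \emph{every fiber of every iterate $f^n$ contains at most $\beta$ points of $P$}.

Let $\phi$ be a homomorphism from an open subgroup $H$ to a profinite group.
The orders of the images of inertia groups define an order function $m_\phi$ on $Y(H)$.
We call $\phi$ \emph{finitely ramified} if $m_\phi$ has finite support.
In this case, $\phi(H)$ is a quotient of the profinite completion of the fundamental group of the orbifold $(Y(H),m_\phi)$.
In particular, it is finitely generated.

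\subsection{Stable subgroups}
Fix a ray $\xi=(v_0,v_1,\dots)$.
For an open subgroup $H$ and a vertex $v$, we have
$$
[G^v:H^v]\le [G_v:H_v]\le [G:H].
$$
Thus the indices $[G^{v_n}:H^{v_n}]$ do not increase.
We say that $H$ is \emph{stable} along $\xi$ if they are all equal.
Every open subgroup becomes stable after moving the root along $\xi$.

Let $H$ be stable of index $k$, and set $Y_n=Y(H_{v_n})$.
Both inequalities above are then equalities.
The second one says that $H$ is transitive on all levels.
Equivalently, $Y_n$ is the normalization of the whole fiber product of $\pi_0:Y_0\to\S$ and $f^n$.
Its projections will be denoted by $F_n:Y_n\to Y_0$ and $\pi_n:Y_n\to\S$; they have degrees $d^n$ and $k$.
The first equality says that $N_{v_n}\subset H$.
Hence $Y_n=Y(H^{v_n})$, and $\pi_n$ is unramified outside $P$.
If a finite set $S$ contains the branch values of $\pi_0$, then those of $\pi_n$ lie in $P\cap f^{-n}(S)$.
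By \eqref{e:euler}, we obtain
\begin{equation}
\label{e:chi}
\chi(Y_n)\ge k(2-\beta|S|).
\end{equation}

We will recognize exceptional maps with the help of the following two lemmas.

\begin{lem}
\label{l:unif}
Suppose that $\nu$ is a finitely supported order function on $\S$ such that $\deg_uf^n=\nu(f^n(u))$ for all $u\notin P$ and $n\ge 1$.
Then $f$ is exceptional.
\end{lem}

\begin{proof}
The points with a finite backward orbit form a totally invariant set of at most two points.
Redefine $\nu$ to be $\infty$ on this set.
For any other point $q$, the size of $f^{-n}(q)$ tends to infinity.
Thus $q=f^n(u)$ for some $u\notin P$ and $n\ge 1$.
Comparing $\deg_uf^n$ with $\deg_uf^{n+1}$, we get $\nu(f(q))=\nu(q)\deg_qf$.
This identity now holds everywhere, so that $f$ is a self-covering of the orbifold $(\S,\nu)$.
Then $\chi(\S,\nu)=d\,\chi(\S,\nu)=0$, and $f$ is a quotient of an affine map.
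Such maps are exceptional \cite{Mil}.
\end{proof}

\begin{lem}
\label{l:eucl}
Let $H$ be stable along $\xi$, and let $\phi$ be a finitely ramified homomorphism of $H$ with infinite image.
Suppose that, for every $n$, it is trivial on the inertia groups of $H_{v_n}$ at all points of $Y_n-\pi_n^{-1}(P)$.
Then $f$ is exceptional.
\end{lem}

\begin{proof}
Let $\mu_n$ be the order function on $Y_n$ defined by the restriction of $\phi$ to $H_{v_n}$.
Choose a finite set $S$ containing the branch values of $\pi_0$ and the projection of the support of $\mu_0$.
Outside $P\cap f^{-n}(S)$, the map $\pi_n$ is unramified and $\mu_n=1$.
Thus $\chi(Y_n,\mu_n)\ge k(2-\beta|S|)$ for all $n$.
On the other hand, Lemma \ref{l:RH} gives
$$
\chi(Y_{n+j},\mu_{n+j})\le d^j\chi(Y_n,\mu_n).
$$
Letting $j\to\infty$, we see that $\chi(Y_n,\mu_n)\ge 0$.
Since $\phi(H_{v_n})$ is infinite, we have $\chi(Y_n,\mu_n)=0$.
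Therefore, equality holds in Lemma \ref{l:RH} for $F_n$.
In particular, $\deg_yF_n=\mu_0(F_n(y))$ whenever $\pi_n(y)\notin P$.

For every $q\in\S$, choose $\tilde q\in\pi_0^{-1}(q)$, and set $\nu(q)=\mu_0(\tilde q)\deg_{\tilde q}\pi_0$.
This function is supported in $S$.
Let $u\notin P$ and $f^n(u)=q$.
As $Y_n$ maps onto the fiber product, there is $y\in Y_n$ with $\pi_n(y)=u$ and $F_n(y)=\tilde q$.
The map $\pi_n$ is unramified at $y$, and $f^n\circ\pi_n=\pi_0\circ F_n$.
Hence $\deg_uf^n=\nu(q)$, and Lemma \ref{l:unif} applies.
\end{proof}

\subsection{A dichotomy}
For the rest of this section and in Section \ref{s:rigid}, we assume that $f$ is \textbf{not exceptional}.

\begin{lem}
\label{l:ab}
Let $H$ be stable along $\xi$, and let $M$ be a normal subgroup of $H$.
Suppose that $H/M$ is virtually abelian and that $H\to H/M$ is finitely ramified.
Then $M^{v_n}$ is open in $G^{v_n}$ for some $n$.
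\end{lem}

\begin{proof}
Suppose that all groups $Q_n=H^{v_n}/M^{v_n}$ are infinite.
The group $Q_n$ is the quotient of the image of $H_{v_n}$ in $Q_0$ by the image of $N_{v_n}$.
Thus the hypotheses are preserved when the root is moved along $\xi$.
Each $Q_n$ has an open subgroup of the form $\prod_{p\le d}\Z_p^{a_p}$.
Call $\sum a_p$ the \emph{rank} of $Q_n$.
The ranks do not increase; moving the root, we may assume that they are all equal.

Then the image of $N_{v_n}$ in $Q_0$ is finite.
It has an open normalizer, hence finitely many conjugates.
By Dietzmann's lemma \cite[14.5.7]{Rob}, these conjugates generate a finite normal subgroup.
Being virtually torsion free, $Q_0$ has a largest finite normal subgroup $Z$.
We see that $\phi:H\to Q_0/Z$ is trivial on all $N_{v_n}$.
By \eqref{e:erase} and Lemma \ref{l:eucl}, the map $f$ is exceptional, a contradiction.
\end{proof}

A subgroup of $G$ is called \emph{almost normal} if its normalizer is open.
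Sections of almost normal subgroups are almost normal.

\begin{thm}
\label{t:dich}
Let $M$ be an almost normal subgroup of $G$, and let $\xi=(v_n)$ be a ray.
Then, for some $n$, the section $M^{v_n}$ is either trivial or open.
\end{thm}

\begin{proof}
Let $H$ be the normalizer of $M$.
Moving the root, we may assume that $H$ is stable along $\xi$, of index $k$.
Let $D_n$ be the size of the $M$-orbit of $v_n$.
These numbers do not decrease.

Suppose first that $D_n$ is constant for $n\ge j$.
Then $M^{v_j}$ fixes all $v_n$ with $n\ge j$.
This group is normalized by $H^{v_j}$, which is transitive on all levels of $X^{v_j}$.
Therefore, $M^{v_j}$ is trivial.

Suppose now that $D_n\to\infty$.
Set $v=v_n$ and $\Delta=MH_v$.
This is an open subgroup containing $H_v$ with index $D_n$.
It defines a curve $W=Y(\Delta)$ and a covering $U:Y_n\to W$ of degree $D_n$.
Consider the surjective homomorphism
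$$
\phi:\Delta\longrightarrow \Delta/M\cong H_v/M_v\longrightarrow H^v/M^v.
$$
If $y\in Y_n$ and $\pi_n(y)\notin P$, then $\phi$ kills the inertia groups of $H_v$ at $y$, by \eqref{e:erase}.
In other words, $m_\phi(U(y))$ divides $\deg_yU$.
A fiber of $U$ lies in a fiber of $f^n\circ\pi_n$.
Hence it contains at most $k\beta$ points of $\pi_n^{-1}(P)$.
By \eqref{e:chi}, Lemma \ref{l:erase} applies for large $n$.
It shows that $\phi$ is finitely ramified and that $\chi(W,m_\phi)\ge 0$.
Thus $H^v/M^v$ is virtually abelian, and $H^v\to H^v/M^v$ is finitely ramified.
It remains to move the root to $v$ and to use Lemma \ref{l:ab}.
\end{proof}

\begin{dfn}[Active set]
The \emph{active set} $\Act(M)$ of an almost normal subgroup $M$ consists of the rays along which the sections of $M$ are eventually open.
\end{dfn}

Both alternatives of Theorem \ref{t:dich} pass from a vertex to all vertices below it.
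Thus $\Act(M)$ is open and closed.
By compactness, there is a level at which every section of $M$ is trivial or open.
It follows that $\Act(M)$ is empty if and only if $M$ is finite.

\begin{cor}
\label{c:nilp}
If $M$ is an infinite normal subgroup of $G$, then all its sections at some level are open, and $G/M$ is virtually nilpotent.
\end{cor}

\begin{proof}
The set $\Act(M)$ is nonempty and $G$-invariant, hence equal to $\d X$.
Choose $n$ so that $M^v$ is open for all $v\in X_n$.
Set $M_0=M\cap\St(n)$; then all $s_v(M_0)$ are open.
Let $L$ be the open subgroup consisting of all $g\in\St(n)$ such that $s_v(g)\in s_v(M_0)$ for every $v\in X_n$.
Each of the $d^n$ normal subgroups $N_v\cap L$ of $L$ maps onto $L/M_0$.
Their iterated commutator lies in their intersection, which is trivial.
Hence $L/M_0$ is nilpotent.
\end{proof}

\section{Rigid subgroups}
\label{s:rigid}
For $x\in X_1$, let $R_x$ be the group of all elements of $G$ that act trivially outside $X^x$.
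By means of $s_x$, we also regard $R_x$ as a normal subgroup of $G^x$.

\begin{thm}
\label{t:rigid}
Let $f$ be non-exceptional.
Then $G$ is not virtually abelian.
The group $R_x$ is infinite and contains the inertia groups of $G^x$ over all but finitely many points.
The quotient $G^x/R_x$ is finitely generated and virtually nilpotent.
\end{thm}

The last sentence follows from the preceding one and Corollary \ref{c:nilp}.
The proof of the rest depends on whether $P$ is finite.

\subsection{Infinite post-critical sets}
Fix $n\ge 1$.
Two infinite orbits either stay disjoint or merge once and for all.
Hence, for all but finitely many $q\in P$, the fiber of $f^n$ through $q$ contains no critical points of $f^n$ and no other points of $P$.
For such $q$, the element $r_{f^n(q)}$ fixes $X_n$.
By \eqref{e:erase}, it acts trivially on all subtrees of level $n$ but one.
On the remaining subtree, it generates an inertia group over $q$, which is nontrivial.
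Moreover, any given open normal subgroup contains all but finitely many of these elements.

Taking $n=1$, we obtain the statements about $R_x$.
Suppose that $L$ is an abelian open normal subgroup of $G$.
Take $g\in L$ that moves some vertex $v$.
We have just found a nontrivial $r\in L$ supported in $X^v$.
Then $grg^{-1}$ is supported in $X^{g(v)}$ and cannot be equal to $r$, a contradiction.

\subsection{Finite post-critical sets: equivalent rays}
We now assume that $P$ is finite.
Lemma \ref{l:ab} with $H=G$ and $M=1$ shows that $G$ is not virtually abelian.
It remains to prove that $R_x$ is infinite.

For almost normal subgroups $M$ and $M'$, we have
\begin{equation}
\label{e:cap}
\Act(M\cap M')=\Act(M)\cap\Act(M').
\end{equation}
Indeed, let $H$ be an open subgroup normalizing both.
Then $M\cap M'$ contains $[M\cap H,M'\cap H]$.
Along a ray from the right-hand side, all deep sections of $M\cap M'$ therefore contain the commutator subgroup of an open subgroup.
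Thus they are nontrivial.
The opposite inclusion is obvious.

Write $\xi\sim\eta$ if every active set containing $\xi$ also contains $\eta$.
This relation is transitive and $G$-invariant.
It is also symmetric.
To see this, write $\eta=g\xi$.
Then $\eta\sim g^j\xi$ for all $j\ge 1$.
Since $g^{j!}\to 1$ and active sets are closed, we obtain $\eta\sim\xi$.

Both sections and $s_v$-preimages of almost normal subgroups are almost normal.
Hence \emph{the restriction of $\sim$ to $\d X^v$ is the relation defined in the same way by $G^v$}.

\begin{lem}
\label{l:inf}
The quotient $\Sigma=\d X/{\sim}$ is infinite.
\end{lem}

\begin{proof}
Otherwise, the classes are open, and some $\d X^v$ lies in one class.
By the remark above, all rays are then equivalent.
The set $\Act(N_v)$ misses $\d X^v$, hence it is empty.
Thus all groups $N_v$ are finite.

We claim that any two iterated preimages $u,u'\notin P$ of the same point $q$ have equal local degrees $e$, $e'$ over $q$.
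This is clear if $q\notin P$, and in general it will contradict Lemma \ref{l:unif}.
Replacing $q$ with an iterated image, we may assume that $q$ is periodic, say, of period $a$.
Set $r=r_q$.
The cycles of $r$ on $X_n$ correspond to the points of $f^{-n}(q)$.
By \eqref{e:erase}, every ray through a cycle corresponding to $u$ has an $r$-orbit of size exactly $e$.
Moreover, $r^e$ lies in a finite group $N_v$.

It follows that $r$ has finite order, so that the cycle of $q$ is not critical.
It also follows that $r^e$ has an open centralizer.
Hence its fixed set in $\d X$ is open and closed.
The point $q\in f^{-ja}(q)$ corresponds to a vertex $w_j\in X_{ja}$ fixed by $r$.
Since $u$ and $u'$ are iterated preimages of this point, $\d X^{w_j}$ contains $r$-orbits of both sizes $e$ and $e'$.
For large $j$, the set $\d X^{w_j}$ is either contained in the fixed set of $r^e$ or disjoint from it.
The former must hold, and so $e'$ divides $e$.
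By symmetry, $e=e'$.
\end{proof}

For $v\in X$, let $\Omega_v$ be the set of all rays equivalent to rays through $v$.
It is invariant under an open subgroup of $G$, hence open.

\begin{lem}
\label{l:mass}
The inertia groups of $G_v$ at points $u\notin P$ fix $\Omega_v$ pointwise.
\end{lem}

\begin{proof}
Equip $\d X$ with the uniform probability measure.
Consider a transitive $G$-set $\Lambda$ that is a quotient of some level $X_n$.
The corresponding curve is covered by a sphere, hence is a sphere.
Let $\ell_q^\Lambda(\xi)$ be the size of the $r_q$-orbit of the image of $\xi$ in $\Lambda$.
Apply \eqref{e:euler} to a spanning tree for $P$, and divide by $|\Lambda|$:
$$
\sum_{q\in P}\int_{\d X}\frac{d\xi}{\ell_q^\Lambda(\xi)}=|P|-2+\frac 2{|\Lambda|}.
$$
Both $\d X$ and $\Sigma$ are inverse limits of such sets $\Lambda$.
In both cases $|\Lambda|\to\infty$, by Lemma \ref{l:inf}.
By monotone convergence, the left-hand side equals $|P|-2$ for the orbit sizes in $\d X$ as well as for those in $\Sigma$.
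An orbit in $\d X$ is at least as large as its image in $\Sigma$.
Therefore, almost every ray has an $r_q$-orbit of the same size as its class has.
The same is true for conjugates of $r_q$.

An inertia group from the statement is generated by a power $g$ of such a conjugate.
By \eqref{e:erase}, the element $g$ fixes $\d X^v$ pointwise.
Thus it fixes the class of every ray in $\Omega_v$.
Then it fixes almost every ray in the open set $\Omega_v$, hence every ray in it.
\end{proof}

\subsection{Finite post-critical sets: symmetries of the Julia set}
Let $J$ be the Julia set of $f$, and let $\mu_f$ be the measure of maximal entropy.
We need Levin's theorem in the following form.

\begin{thm}[\cite{Lev}; see Theorem 2.1 and Corollary 2.4 of \cite{DFG}]
\label{t:levin}
Let $f$ be non-exceptional, and let $B$ be a disk intersecting $J$.
There are only finitely many holomorphic maps $h:B\to\S$ such that $h^{-1}(J)=J\cap B$ and $h^*\mu_f=\mu_f$ on $B$.
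\end{thm}

\begin{prop}
\label{p:trivial}
Equivalent rays are equal.
\end{prop}

\begin{proof}
Suppose not.
Then every class has at least two elements, and the same holds in every $\d X^v$.
Thus no ray $\xi=(v_n)$ is isolated in its class, and the class of $\xi$ is infinite.
Let $W_n$ be the set of vertices of level $n$ on the rays from $\Omega_{v_n}$.
This set is $G_{v_n}$-invariant, and $|W_n|\to\infty$.

Fix a disk $B\subset\S-P$ intersecting $J$.
Each $w\in W_n$ is an algebraic function of $v_n$ satisfying $f^n(w)=f^n(v_n)$.
By Lemma \ref{l:mass}, these functions do not branch over $B$.
Their branches give $|W_n|$ different holomorphic maps $h:B\to\S$ with $f^n\circ h=f^n$.
Since $J$ is totally invariant and $(f^n)^*\mu_f=d^n\mu_f$, all these maps are as in Theorem \ref{t:levin}.
This is impossible for large $n$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:rigid}]
Take a ray $\xi$ through $x$.
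By Proposition \ref{p:trivial}, every ray outside $\d X^x$ is missed by some active set containing $\xi$.
By compactness and \eqref{e:cap}, there is an almost normal subgroup $M$ with $\xi\in\Act(M)\subset\d X^x$.
Choose a level $n\ge 1$ at which all sections of $M$ are trivial or open.
Then $M\cap\St(n)$ is an infinite subgroup of $R_x$.
\end{proof}

\section{Proof of Theorem A}

\subsection{The Galois action}
Fix a prime $p$.
For an open subgroup $H\subset G$, let $V(H)$ be the space of homomorphisms $H\to\Q_p$.
They kill all finite inertia groups, hence are unramified away from the critical cycles.
In particular, $V(H)$ is finite dimensional.
Let $H_1(H)$ be the dual space, and let $I(H)\subset H_1(H)$ be spanned by the images of the inertia groups.

Suppose that $H\supset\St(n)$.
The group $A(n)=\Gal(E/E_n)$ normalizes $H$, since $[A(n),G]\subset\St(n)$.
Conjugation defines an action of $A(n)/\St(n)=\Gal(C_\infty/C_n)$ on $H_1(H)$.

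\begin{lem}
\label{l:frob}
Given $p$ and $n$, there are a finite extension $F/C_n$, an element $\sigma\in\Gal(\ol K/F)$ and an integer $\kappa>1$ such that, for all $H\supset\St(n)$:
\begin{enumerate}
\item the group $\Gal(\ol K/F)$ acts on $I(H)$ by the $p$-adic cyclotomic character, and $\sigma$ acts by $\kappa$;
\item the eigenvalues of $\sigma$ on $H_1(H)/I(H)$ are algebraic numbers all of whose complex conjugates have modulus $\kappa^{1/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Y$ be the curve over $C_n$ with function field $E_n$.
Remove the points over the critical cycles, and choose $F$ so that these points are $F$-rational.
The space $H_1(H)$ is an equivariant quotient of the first $p$-adic homology of the punctured curve.
The loops around the punctures map onto a spanning set of $I(H)$, and $\Gal(\ol K/F)$ acts on them by the cyclotomic character.
The quotient by these loops is the rational Tate module of the Jacobian of $Y$.
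Extend the Jacobian to an abelian scheme over a finitely generated subring of $F$ in which $p$ is invertible.
Let $\sigma$ be a Frobenius element at a closed point, and let $\kappa$ be the size of the residue field.
Then $(2)$ is Weil's theorem on Frobenius eigenvalues, cf. \cite{KL}.
\end{proof}

\subsection{The three implications}
Observe that $I_n$ is the index of the image of $\St(1)$ in the product of the level $n$ quotients of the groups $G^x$, $x\in X_1$.
Thus $I_n$ is bounded if and only if $\St(1)$ is open in $\prod_xG^x$.
This happens if and only if every $R_x$ is open in $G^x$.

\begin{proof}[Proof of Theorem A]
Suppose that $(3)$ fails, so that $H_1(H)\ne 0$ for some $p$ and some $H\supset\St(n)$.
The determinant of the action on $H_1(H)$ is a character of $\Gal(C_\infty/C_n)$.
By Lemma \ref{l:frob}, its value at $\sigma$ has modulus greater than $1$.
Hence this character has infinite order.
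This proves $(1)\Rightarrow(3)$ and the last claim of the theorem.

Suppose that $(3)$ holds.
For an exceptional map, $G$ is an infinite quotient of the completed fundamental group of a Euclidean orbifold, and $(3)$ fails.
Thus $f$ is not exceptional.
By Theorem \ref{t:rigid}, the group $G^x/R_x$ has a finitely generated nilpotent open subgroup.
Its order involves finitely many primes, and it does not map onto any $\Z_p$.
Hence its abelianization is finite, and so is the subgroup itself.
Therefore, $R_x$ is open, which is $(2)$.

Finally, suppose that $(2)$ holds.
Choose $j$ so that every $R_x$ contains the stabilizer of level $j$ in $G^x$.
Let $n>j$ and $\tau\in\Gal(C_{n+1}/C_n)$.
Extend $\tau$ to an element $a\in A(n)$.
The first $n$ levels of $X^x$ generate a field whose constants are $C_n$, and $a$ fixes them.
Hence $a$ acts on these levels as some $g_x\in G^x$.
The element $g_x$ fixes level $n-1\ge j$, so that $g_x\in R_x$.
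The product of all $g_x$ is an element of $G$ that agrees with $a$ on $X_{n+1}$.
Therefore, $\tau=1$.
We conclude that $C_\infty=C_{j+1}$, which gives $(1)$.
\end{proof}

\section{Proof of Theorem B}
\label{s:B}
In this section, $f$ is not exceptional, and a prime $p$ is fixed.
Let $V_0(H)\subset V(H)$ consist of the homomorphisms that are trivial on all inertia groups.

\subsection{Passing to sections}
We first show that homomorphisms to $\Q_p$ cannot disappear as the root is moved down.

\begin{prop}
\label{p:desc}
Let $\Vc$ stand either for $V_0$ or for $V$.
In the second case, assume that $V_0(L)=0$ for all open $L\subset G$.
If $H$ is an open normal subgroup with $\Vc(H)\ne 0$, then $\Vc(H^x)\ne 0$ for some $x\in X_1$.
\end{prop}

\begin{proof}
Take $c\in\Vc(H)$.
The proof consists of three steps.

\emph{Step 1: $c$ factors through nilpotent quotients of the sections.}
Let $M_x$ consist of the elements of $R_x\cap H$ killed by all of $V(H)$.
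This is a normal subgroup of $G^x$.
It contains the commutator subgroup of $R_x\cap H$.
By Theorem \ref{t:rigid} and Corollary \ref{c:nilp}, the deep sections of $R_x\cap H$ are open and hence not abelian.
Thus $M_x$ is active and, in particular, infinite.
Also, $M_x$ contains the inertia groups over all but finitely many points, since almost all of them are finite and lie in $R_x\cap H$.
Therefore, $G^x/M_x$ is finitely generated and virtually nilpotent.

Choose an open normal subgroup $L_x\supset M_x$ of $G^x$ such that $L_x/M_x$ is nilpotent and torsion free.
Let $\Nc_x$ be the pro-$p$ factor of $L_x/M_x$.
Choose an open normal subgroup $H'$ of $G$ contained in $H\cap\St(1)$ and such that $s_x(H')\subset L_x$ for all $x$.
If $g\in H'$ has all its sections in the groups $M_x$, then $g\in\prod_xM_x$ and $c(g)=0$.
Moreover, $c$ kills the prime-to-$p$ part of a nilpotent group.
Hence the restriction of $c$ to $H'$ factors through the image $\Nc$ of $H'$ in $\prod_x\Nc_x$.

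\emph{Step 2: $c$ is a sum of homomorphisms of the sections.}
The groups $\Nc$ and $\Nc_x$ are nilpotent $p$-adic Lie groups.
Let $\nf\subset\bigoplus_x\nf_x$ be their Lie algebras over $\Q_p$.
Homomorphisms from these groups to $\Q_p$ correspond to linear functionals vanishing on commutators.

Choose $n$ so that $\St(n)\subset H'$.
Take $\sigma$ and $\kappa$ from Lemma \ref{l:frob}, and lift $\sigma$ to $A(n)$.
The lift normalizes $H$, $H'$ and all $R_x$, $M_x$, $L_x$.
Thus it acts on the Lie algebras, preserving the inclusion.
Say that an eigenvalue of modulus $\kappa^{i/2}$ has \emph{weight} $i$.
The generalized eigenspaces grouped by weight form a decomposition over $\Q_p$, and weights add under the bracket.

Set $j=1$ if $\Vc=V_0$, and $j=2$ if $\Vc=V$.
By Lemma \ref{l:frob} and our assumption, all weights in $H_1(L)$ are at least $j$, for every open $L\supset\St(n)$.
Moreover, $\Vc(L)$ consists of the functionals that vanish in weights greater than $j$.
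The abelianization of $\nf_x$ is a quotient of $H_1(s_x^{-1}(L_x))$.
Hence all weights in $\nf_x$ are at least $j$, and commutators have weights at least $2j$.

The functional $c$ on $\nf$ vanishes in weights greater than $j$.
Extend it from the weight $j$ part of $\nf$ to the weight $j$ part of $\bigoplus_x\nf_x$, and by zero to the other weights.
The components of the extension vanish on commutators.
If $j=1$, then they also vanish on inertia groups, which have weight $2$.
We obtain elements $c_x\in\Vc(L_x)$ such that
\begin{equation}
\label{e:sum}
c=\sum_{x\in X_1}c_x\circ s_x\quad\text{on }H'.
\end{equation}

\emph{Step 3: averaging.}
Suppose that $\Vc(H^x)=0$ for all $x$.
The group $H^x$ acts on $\Vc(L_x)$ by conjugation through a finite quotient.
Let $\bar c_x$ be the average of $c_x$ under this action.
An invariant homomorphism from an open normal subgroup to $\Q_p$ extends to the whole group.
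Thus the restriction of $\bar c_x$ to $L_x\cap H^x$ extends to an element of $\Vc(H^x)$, and so $\bar c_x=0$.
This means that the average of $c_x\circ s_x$ over $H_x/H'$ vanishes.
Then so does its average over $H/H'$.
The left-hand side of \eqref{e:sum} is $H$-invariant.
Averaging \eqref{e:sum}, we obtain $c=0$.
\end{proof}

\begin{cor}
\label{c:stable}
Let $\Vc$ be as in Proposition \ref{p:desc}.
If $\Vc(H)\ne 0$ for some open subgroup $H$, then the same holds for an open subgroup that is stable along some ray.
\end{cor}

\begin{proof}
Replacing $H$ with its normal core, we may assume that $H$ is normal.
Its sections are then normal as well.
Repeated use of Proposition \ref{p:desc} gives a ray $(v_n)$ with $\Vc(H^{v_n})\ne 0$ for all $n$.
For large $n$, the subgroup $H^{v_n}$ of $G^{v_n}\cong G$ is stable along this ray.
\end{proof}

\subsection{Critical cycles and roots of unity}

\begin{proof}[Proof of Theorem B]
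By Theorem A, there are a prime $p$ and an open subgroup $H$ with $V(H)\ne 0$.

We claim that $V_0(L)=0$ for every open subgroup $L$.
Otherwise, by Corollary \ref{c:stable}, there is a nonzero $c\in V_0(L)$ with $L$ stable.
The homomorphism $c$ has infinite image and kills all inertia groups.
This contradicts Lemma \ref{l:eucl}.

It follows that $H_1(H)=I(H)\ne 0$.
By Lemma \ref{l:frob}, the group $\Gal(\ol K/F)$ acts on this space by the cyclotomic character.
The action is trivial on $\Gal(\ol K/FC_\infty)$.
This proves property $(1)$.

We may now apply Corollary \ref{c:stable} with $\Vc=V$.
It gives a subgroup $L$, stable along a ray $(v_n)$, and a nonzero $c\in V(L)$.
The homomorphism $c$ is finitely ramified.
By Lemma \ref{l:eucl}, it is nonzero on an inertia group of some $L_{v_n}$ at a point lying over some $u\notin P$.
This group is contained in an inertia group of $G$ over $q=f^n(u)$.
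Thus the order of $r_q$ has infinite $p$-part.
Therefore, $q$ lies in a critical cycle whose local degree is divisible by $p$.
The cycle has the iterated preimage $u\notin P$, hence it is not totally invariant.
This proves property $(2)$.
\end{proof}

Corollary \ref{c:finite} follows, since under its assumptions every critical cycle is totally invariant.

\subsection{Some open questions}
The arguments above leave the following problems unsolved:
\begin{itemize}
\item For non-exceptional $f$, is $C_\infty$ always contained in a finite extension of the field obtained from $K$ by adjoining all roots of unity?
\item Given a spanning tree and its pullback, can one decide in finitely many steps whether $I_n$ is bounded?
\item If $f$ is post-critically finite and $G$ is branch, is the discrete iterated monodromy group branch as well?
 This is Conjecture 1 of \cite{Peng}.
\end{itemize}

\begin{thebibliography}{BHMS}

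\bibitem[AH]{AH} O.~Adams, T.~Hyde,
\emph{Profinite iterated monodromy groups of unicritical polynomials}, arXiv:2504.13028.

\bibitem[BKN]{BKN} A.~Behajaina, J.~K\"onig, D.~Neftin,
\emph{Monodromy groups of polynomials of composition length 2}, arXiv:2603.27609.

\bibitem[BHMS]{BHMS} M.~Bridson, J.~Howie, C.~Miller, H.~Short,
\emph{Subgroups of direct products of limit groups}, Ann. of Math. \textbf{170} (2009), 1447--1467.

\bibitem[DFG]{DFG} R.~Dujardin, C.~Favre, T.~Gauthier,
\emph{When do two rational functions have locally biholomorphic Julia sets?}, arXiv:2201.04116.

\bibitem[FA]{FA} J.~Fari\~na-Asategui,
\emph{Arboreal Galois representations of rational functions: fixed-point proportion and the extension problem}, arXiv:2601.19414.

\bibitem[FT]{FT}
\emph{Finite-type geometric iterated monodromy for polynomials with wandering critical points}, preprint, arXiv:2612.14364.

\bibitem[HJ]{HJ} S.~Hamblen, R.~Jones,
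\emph{Roots of unity and higher ramification in iterated extensions}, Proc. Amer. Math. Soc. \textbf{152} (2024).

\bibitem[H]{H17} M.~Hlushchanka,
\emph{Invariant graphs, tilings, and iterated monodromy groups}, PhD thesis, Jacobs University Bremen, 2017.

\bibitem[KL]{KL} N.~Katz, S.~Lang,
\emph{Finiteness theorems in geometric classfield theory}, Enseign. Math. \textbf{27} (1981), 285--319.

\bibitem[L]{Lev} G.~Levin,
\emph{Symmetries on Julia sets}, Math. Notes \textbf{48} (1990), 1126--1131.

\bibitem[Mi]{Mil} J.~Milnor,
\emph{On Latt\`es maps}, in: Dynamics on the Riemann sphere, Eur. Math. Soc., 2006, 9--43.

\bibitem[Mo]{Mor} J.~Morgan,
\emph{The algebraic topology of smooth algebraic varieties}, Publ. Math. IH\'ES \textbf{48} (1978), 137--204.

\bibitem[N]{Nek05} V.~Nekrashevych,
\emph{Self-similar groups}, Math. Surveys Monogr. 117, Amer. Math. Soc., 2005.

\bibitem[Pa]{Pak} F.~Pakovich,
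\emph{On semiconjugate rational functions}, Geom. Funct. Anal. \textbf{26} (2016), 1217--1243.

\bibitem[Pe]{Peng} W.~Peng,
\emph{Sections and constant fields of postcritically finite rational maps}, arXiv:2611.33780.

\bibitem[Pi1]{Pink1} R.~Pink,
\emph{Profinite iterated monodromy groups arising from quadratic polynomials}, arXiv:1307.5678.

\bibitem[Pi2]{Pink2} R.~Pink,
\emph{Profinite iterated monodromy groups arising from quadratic morphisms with infinite postcritical orbits}, arXiv:1309.5804.

\bibitem[R]{Rob} D.~Robinson,
\emph{A course in the theory of groups}, 2nd ed., Springer, 1996.

\bibitem[ST]{ST} A.~Shepelevtseva, V.~Timorin,
\emph{Invariant spanning trees for quadratic rational maps}, Arnold Math. J. \textbf{5} (2019), 435--481.

\end{thebibliography}

\end{document}
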